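\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}\def\II{{\mathcal I}}
\def\ind{{\rm ind}}\def\Sym{{\rm Sym}}\def\Newt{{\rm Newt}}
\def\e{\varepsilon}

\begin{document}

\title{Local indices and a path model for Hamiltonian $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torus and $M$ a compact Hamiltonian $G$-manifold, not
necessarily K\"ahler, with arbitrary fixed point set. We express the action
of a prequantum line bundle on $K_G(M)$, and the equivariant indices of its
powers, as finite weighted sums over paths in the Morse order. For flag
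manifolds this is Littelmann's path model. The weights come from a
one-parameter family of Thom classes of the unstable manifolds, characterized
by local conditions and independent of the metric. We also answer two
questions of Guillemin and Kogan: their total index map is always an
isomorphism, and the closure of an unstable manifold need not support a Thom
class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let a torus $G$ act in a Hamiltonian fashion on a compact connected
symplectic manifold $M$. Choose a circle $T\subset G$ with $M^T=M^G$, and
let $\phi$ be its moment map, with the sign for which $\phi$ increases in the
directions of positive weight. The letter $F$ will always denote a component
of $M^G$. An invariant metric determines unstable manifolds $U_F$ for the
upward gradient flow of $\phi$. It also determines a partial order, generated
by setting $F<F'$ when a nonconstant flow line runs from $F$ to $F'$. We put
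$$W_F=\bigcup_{F'\geq F}U_{F'}.$$

Guillemin and Kogan \cite{GK} attach to $a\in K_G(M)$ a \emph{local index}
$I_F(a)\in K_G(F)$. To obtain it one cuts the stable manifold of $F$ just
below $F$ and pushes $a$ forward from the cut space. For finite $M^G$ they
use these indices to single out a basis of $K_G(M)$, and for GKM spaces they
compute this basis by composing interpolation operators along paths in the
graph. They leave three problems open. Is there a Thom class for each
unstable manifold? When is the total index $\II=(I_F)$ an isomorphism? Can
their path formula be simplified, as it can in cohomology?

Behind these problems is the question of how much of the K-theory of Schubert
varieties survives on a manifold with no algebraic structure. We will show
that the path model of Lakshmibai, Seshadri and Littelmann \cite{Lit}
survives on every Hamiltonian $G$-space, provided that paths are counted with
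weights. We begin with the second problem.

\begin{theorem}\label{thm:index}
The total index $\II:K^*_G(M)\to K^*_G(M^G)$ is an isomorphism for every
compact Hamiltonian $G$-manifold.
\end{theorem}

To go further we need some notation. The ring $K_G(F)=K(F)\otimes R(G)$ is
graded by the weights of $T$, which we call \emph{degrees}. Let $y$ be a
formal variable of degree zero. Statements about the degrees of a power
series in $y$ refer to all of its coefficients. Split the normal bundle of
$F$ as $N_F^+\oplus N_F^-$ according to the signs of the weights, let $d_F$
be the rank of $N_F^+$, and set
$$\Lambda_F^\pm=\lambda_{-1}\big((N_F^\pm)^*\big),\qquad
\Upsilon_F^\pm=\lambda_{y}\big((N_F^\pm)^*\big),\qquad
E_F=\Upsilon_F^+\Lambda_F^-,$$
where $\lambda_y(V)=\sum y^i\Lambda^iV$. If $\eta_F^\pm$ is the sum of the
absolute values of the weights of $T$ on $N_F^\pm$, then $\Lambda_F^-$ has
degrees in $[0,\eta_F^-]$ and $\Lambda_F^+$ has degrees in $[-\eta_F^+,0]$.
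The highest and lowest terms of both are units. We write $\ind$ and $\ind_F$
for the equivariant Dolbeault indices on $M$ and $F$. (The conventions of
\cite{GK} differ from these by the involution $a\mapsto a^*$.) Finally, for
real $\sigma$ let
$$C_F(\sigma)=\Upsilon_F^+\cdot\big\{g\in K_G(F)[[y]]\ :\
g\text{ has degrees in }(\sigma,\sigma+\eta_F^-]\big\}.$$

\begin{theorem}\label{thm:thom}
For every $x\in\RR$ and every $F$ there is a unique $R(G)[[y]]$-linear map
$\tau_F^x:K_G(F)[[y]]\to K_G(M)[[y]]$ such that, for $b$ homogeneous of
degree $j$,
\begin{enumerate}
\item[(i)] $\tau_F^x(b)|_F=E_F\,b$,
\item[(ii)] $\tau_F^x(b)|_{F'}\in C_{F'}\big(j+x(\phi(F')-\phi(F))\big)$ for
all $F'\neq F$.
\end{enumerate}
The sum of these maps over $F$ is an isomorphism. For every invariant metric,
$\tau_F^x(b)$ vanishes off $W_F$, and on the complement of $W_F-U_F$ it is
the Thom class of $U_F$ multiplied by $\Upsilon_F^+b$. Moreover, writing
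$\tau_F=\tau_F^0$,
\begin{equation}\label{eq:additive}
\lambda_y(T^*M)=\sum_F\tau_F\big(\lambda_y(T^*F)\big),\qquad
\ind\,\tau_F(b)=(-y)^{d_F}\ind_F(b).
\end{equation}
\end{theorem}

At an isolated fixed point $p$ we write $\tau^x_p$ for $\tau_p^x(1)$. If
$M^G$ is finite and $x=y=0$, these classes are the basis of \cite{GK}. The
dual basis is given by the same construction for $-\phi$, with no
transversality assumption (Proposition~\ref{prop:dual}).

Our main result comes from letting $x$ vary. Let $L$ be an equivariant line
bundle such that $T$ acts on $L|_F$ with weight $-\phi(F)$ for every $F$.
With our signs, a prequantum line bundle has this property. A \emph{path of
length $k$} consists of a chain $F_0<\dots<F_r$, with $r\geq0$, and of times
$$0<x_1<\dots<x_r\leq k,\qquad
x_i\big(\phi(F_i)-\phi(F_{i-1})\big)\in\ZZ.$$
We regard it as a step function $\pi$ on $[0,k]$ which starts at $F_0$ and
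jumps to $F_i$ at time $x_i$. There are finitely many paths of each length.

\begin{theorem}\label{thm:paths}
For $F<F'$ and $x\in\RR$ there are $R(G)[[y]]$-linear maps
$$m_x(F,F'):K_G(F)[[y]]\to K_G(F')[[y]],$$
homogeneous of degree $x(\phi(F')-\phi(F))$ and satisfying
$m_{x+1}=L^{-1}m_xL$, with the following property. Put
$m_\pi=m_{x_r}(F_{r-1},F_r)\cdots m_{x_1}(F_0,F_1)$. Then for every integer
$k\geq 0$
\begin{align}
L^k\,\tau_F(b)&=\sum_{\pi,\ F_0=F}\tau_{F_r}\big(L^k\,m_\pi b\big),
\label{eq:chevalley}\\
\ind\big(L^k\lambda_y(T^*M)\big)&=\sum_\pi(-y)^{d_{F_r}}\,
\ind_{F_r}\big(L^k\,m_\pi\lambda_y(T^*F_0)\big),\label{eq:character}
\end{align}
both sums being over paths of length $k$. The summand of $\pi$ in
(\ref{eq:character}) is homogeneous of degree $-\int_0^k\phi(\pi(u))\,du$.
\end{theorem}

For a circle action with isolated fixed points, each weight is a monomial
$$m_x(p,q)=n_x(p,q)\,t^{\,x(\phi(q)-\phi(p))},$$
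where $t$ is the basic character and $n_x(p,q)\in\ZZ[[y]]$ has period one in
$x$. At $y=0$, therefore, a finite list of integers gives the quantizations
of all the $L^k$ as weighted counts of paths. The same weights give a formula
for the restrictions of the basis in which the operators of \cite{GK} are
replaced by scalars, and which does not need the GKM condition.

\begin{cor}\label{cor:restriction}
Suppose that $M^G$ is finite, and let $\mu(p)$ be the weight of $G$ on
$L|_p$. Then
$$\tau_p|_q=E_q\sum_\pi
\frac{m_\pi}{\prod_{i=0}^{r-1}\big(1-e^{\mu(p_i)-\mu(q)}\big)},$$
summed over the finitely many paths $p=p_0<\dots<p_r=q$ with
$x_i-x_{i-1}\leq 1$ for all $i$, where $x_0=0$.
\end{cor}

Now let $M$ be a GKM space. For an edge $e$ of its graph let $G_e$ be the
kernel of the character labeling $e$. We call $\phi$ \emph{transverse} if,
for every ascending edge $e$ from $p$ to $q$, the $G_e$-module $N_q^+$ is
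isomorphic to a submodule of $N_p^+$. This is a condition on the labeled
graph alone. It holds if the stable and unstable manifolds of an invariant
K\"ahler metric meet transversally.

\begin{theorem}\label{thm:GKM}
If $M$ is a GKM space and $\phi$ is transverse, then
$$m_x(p,q)=n_x(p,q)\,e^{x(\mu(p)-\mu(q))},\qquad n_x(p,q)\in\ZZ[y],$$
and $n_x(p,q)=0$ unless the exponent is in the weight lattice. Hence, with
$n_\pi=\prod n_{x_i}(p_{i-1},p_i)$,
$$\ind\big(L^k\lambda_y(T^*M)\big)=\sum_\pi(-y)^{d_{p_r}}\,n_\pi\,
e^{\int_0^k\mu(\pi(u))\,du}.$$
\end{theorem}

The last theorem completes the answer to the first problem. In
Theorem~\ref{thm:thom} the set $W_F$ cannot be replaced by the closure of
$U_F$, however the classes are chosen.

\begin{theorem}\label{thm:nothom}
For the diagonal circle action on $M=(\CC\PP^1)^3$, with factors of areas
$2,3,4$, there are an invariant metric and an unstable manifold $U$ such that
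no element of $K_T(M,M-\overline U)$ restricts to a Thom class along $U$.
\end{theorem}

\begin{remark}
The Morse theory we use is the K-theoretic Atiyah--Bott lemma of
\cite{GK,HL}. Local indices were developed for toric manifolds by Pabiniak
and Sabatini \cite{PS}. In cohomology, formulas as sums over chains are due
to Guillemin and Zara \cite{GZ}, Goldin and Tolman \cite{GT}, and Knutson
\cite{Kn}. Path models for projective varieties with a Seshadri
stratification are constructed in \cite{CFL}.

Our main device is borrowed from algebraic geometry. Degree conditions
depending on a slope define the stable envelopes of Maulik and Okounkov
\cite{Ok} and the windows of \cite{HLe}. In good cases they characterize
motivic Chern classes and their twists \cite{FRW,KW}. Okounkov and Smirnov
\cite{OS} factor a change of slope into wall operators. The point of the
present paper is that this device needs no complex structure. The local index
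of \cite{GK} is exactly the operation that enforces the degree conditions,
and the wall operators are the weights of a path model.
\end{remark}

\begin{remark}
We do not obtain the parts of the algebraic theory that rest on positivity.
The weights can be negative (Section~\ref{sec:examples}), so
Theorem~\ref{thm:paths} is not a vanishing theorem. Nor do we settle the
questions of Karshon and Tolman on the hard Lefschetz property and
unimodality, for which see \cite{Cho}.
\end{remark}

The paper is arranged as follows. Section~\ref{sec:morse} shows that a class
on $M$ is determined by its quotients under division by the Euler classes
$\Lambda_F^-$. Section~\ref{sec:division} identifies the local index with
such a quotient and proves Theorem~\ref{thm:index}. Section~\ref{sec:thom}
proves Theorem~\ref{thm:thom} and duality. Section~\ref{sec:paths} proves
Theorem~\ref{thm:paths} and its corollary, and Section~\ref{sec:GKM} treats
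GKM spaces. In the last section we recover Littelmann's model and prove
Theorem~\ref{thm:nothom}.

\section{Morse theory and equivariant K-theory.}\label{sec:morse}

Fix an invariant metric. In this section $K$ stands for any one of $K_G^*$,
$K_G$ and $K_G(\cdot)[[y]]$. On open subsets of $M$ we use representable
K-theory.

The function $\phi$ is Morse--Bott, and a sequence of flow lines has a
subsequence converging to a broken flow line. Hence
$\overline U_F\subset W_F$. Call a set $Z$ of components a \emph{lower set}
if $F'<F\in Z$ implies $F'\in Z$. For such a set, $M_Z=\bigcup_{F\in Z}U_F$
is open.

\begin{lemma}\label{lem:sequence}
If $F$ is a maximal element of a lower set $Z$, there is an exact sequence
$$0\to K(F)\to K(M_Z)\to K(M_{Z-\{F\}})\to0.$$
The first map is the Gysin map of $U_F$. Its composition with restriction to
$F$ is multiplication by $\Lambda_F^-$.
\end{lemma}

\begin{proof}
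By maximality, $U_F$ is a closed submanifold of $M_Z$. It retracts
equivariantly onto $F$. The Hessian of $\phi$ is negative definite on $N_F^-$
and nonnegative on $TU_F|_F$, so these two bundles are complementary. Thus
the normal bundle of $U_F$ is the pullback of the complex bundle $N_F^-$. The
Thom isomorphism identifies the relative group of the pair with $K(F)$ and
gives the last assertion. Since the lowest term of $\Lambda_F^-$ is $1$,
multiplication by it is injective on $K_G^*(F)$. So the long exact sequence
of the pair breaks into short ones. For power series one argues coefficient
by coefficient.
\end{proof}

\begin{cor}\label{cor:morse}
{\rm(a)} Restriction $K(M_Z)\to\bigoplus_{F\in Z}K(F)$ is injective for every
lower set $Z$.

{\rm(b)} If $a\in K(M)$ vanishes on every $F'<F$, then
$a|_F\in\Lambda_F^-K(F)$.

{\rm(c)} For $b\in K(F)$ there is an $a\in K(M)$ with $a|_F=\Lambda_F^-b$ and
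with $a|_{F'}=0$ unless $F'\geq F$.
\end{cor}

\begin{proof}
Part (a) follows by induction on $Z$. For (b), apply the lemma to
$Z=\{F'\leq F\}$ and use (a) for $Z-\{F\}$. For (c), apply it to
$Z=\{F'\not>F\}$, and extend the Gysin image of $b$ to $M$ by repeated use of
surjectivity.
\end{proof}

\begin{lemma}\label{lem:quotients}
Suppose that for each $F$ we are given a splitting of abelian groups
$K(F)=\Lambda_F^-K(F)\oplus C_F$. For $a\in K(M)$ define $Q_F(a)\in K(F)$ by
$$a|_F-\Lambda_F^-Q_F(a)\in C_F.$$
Then $(Q_F):K(M)\to\bigoplus K(F)$ is bijective. If $Q_F(a)=0$ for all $F$ in
a lower set $Z$, then $a$ vanishes on $M_Z$.
\end{lemma}

\begin{proof}
For the second statement, let $F\in Z$ and assume inductively that $a$
vanishes on all $F'<F$. By (b), $a|_F$ lies in
$\Lambda_F^-K(F)\cap C_F=0$. Now apply (a). Taking $Z$ to be the set of all
components gives injectivity. The class in (c) has $Q_F=b$, and has
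$Q_{F'}=0$ unless $F'\geq F$. Surjectivity follows by descending induction on
$F$.
\end{proof}

\section{The local index as a quotient.}\label{sec:division}

\begin{lemma}\label{lem:division}
Let $\sigma\in\RR$. Every element of $K_G^*(F)$ can be written uniquely as
$\Lambda_F^-b+g$, where $g$ has degrees in $(\sigma,\sigma+\eta_F^-]$.
\end{lemma}

\begin{proof}
If $\eta_F^-=0$, then $\Lambda_F^-=1$ and the interval is empty. Otherwise
the interval contains exactly $\eta_F^-$ consecutive integers. The terms of
$\Lambda_F^-$ of degrees $0$ and $\eta_F^-$ are units. So terms above and
below the interval can be removed, one degree at a time, by subtracting
multiples of $\Lambda_F^-$. For the same reason the extreme degrees of a
nonzero multiple of $\Lambda_F^-$ differ by at least $\eta_F^-$, which gives
uniqueness.
\end{proof}

\begin{lemma}\label{lem:local}
If $a|_F=\Lambda_F^-b+g$, where $g$ has degrees in $(0,\eta_F^-]$, then
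$I_F(a)=b$.
\end{lemma}

\begin{proof}
We recall the cut space from \cite[\S\S1,\,5]{GK}. Let $V=N_F^-\oplus\CC$,
with $G$ acting trivially on $\CC$. Let a second copy $T'$ of $T$ act on
$N_F^-$ as $T$ does, and on $\CC$ with weight $-1$. The cut of the stable
manifold is the bundle of weighted projective spaces $S(V)/T'\to F$. Denote
by $\zeta$ the basic character of $T'$, and also the orbifold line bundle it
defines. For $c\in K_G^*(F)$ with homogeneous parts $c_j$, put
$c(\zeta)=\sum c_j\zeta^j$. The stable manifold retracts onto $F$, so the
class induced by $a$ on the cut space is $a|_F(\zeta)$. Its pushforward to
$F$ is $I_F(a)$.

By the standard computation of the cohomology of line bundles on a weighted
projective space, the index of $\zeta^j$ on a fiber is the $T'$-invariant
part of
$$\zeta^j\big(\Sym V^*-(-1)^{{\rm rk}\,V}\det V\otimes\Sym V\big).$$
This is equivariant for the structure group of $V$, so it also computes the
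pushforward to $F$. The two series in parentheses are the expansions at
$\zeta=0$ and at $\zeta=\infty$ of the inverse of
$\lambda_{-1}(V^*)=(1-\zeta)\Lambda_F^-(\zeta)$. Hence $I_F(a)$ is the
coefficient of $\zeta^0$ in
$$\Big[\frac{a|_F(\zeta)}{(1-\zeta)\Lambda_F^-(\zeta)}\Big]_{0}
-\Big[\frac{a|_F(\zeta)}{(1-\zeta)\Lambda_F^-(\zeta)}\Big]_{\infty}.$$
The summand $\Lambda_F^-b$ contributes $b(\zeta)\sum_{i\in\ZZ}\zeta^i$, whose
constant term is $b$. The summand $g$ contributes only positive powers of
$\zeta$ to the first expansion, and only negative powers to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Take the splittings of Lemma~\ref{lem:division} with $\sigma=0$. By
Lemma~\ref{lem:local} the map $\II$ is then the bijection of
Lemma~\ref{lem:quotients}.
\end{proof}

\section{Thom classes and duality.}\label{sec:thom}

We will use the Atiyah--Segal localization formula \cite{AS},
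\begin{equation}\label{eq:AS}
\ind(a)=\sum_F\ind_F\Big(\frac{a|_F}{\Lambda_F^+\Lambda_F^-}\Big).
\end{equation}
It holds after inverting the elements $1-e^\gamma$ with $\gamma$ of nonzero
degree. So it remains valid if all the fractions are expanded in increasing
degrees, and also if they are all expanded in decreasing degrees. Comparing
the two expansions is the rigidity argument of Atiyah and Hirzebruch
\cite{AH}.

Say that a fraction has \emph{type} $\sigma$ if its increasing expansion has
degrees $>\sigma$ and its decreasing expansion has degrees $\leq\sigma$. If
$c\in C_F(\sigma)$, then $c/E_F$ has type $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:thom}]
Since $\Upsilon_F^+$ is a unit of $K_G(F)[[y]]$, Lemma~\ref{lem:division}
gives
$$K_G(F)[[y]]=\Lambda_F^-K_G(F)[[y]]\oplus C_F(\sigma).$$
Fix $b$ of degree $j$, and apply Lemma~\ref{lem:quotients} with the
complements $C_{F'}(j+x(\phi(F')-\phi(F)))$. Conditions (i) and (ii) force
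$Q_F=\Upsilon_F^+b$ and $Q_{F'}=0$ for $F'\neq F$. Exactly one class $a$ has
these quotients. It satisfies (ii), and it vanishes on $M-W_F$ by the same
lemma. So $a|_F$ is a multiple of $\Lambda_F^-$, and (i) follows. The
description of $a$ along $U_F$ is Lemma~\ref{lem:sequence} for
$Z=\{F'\not>F\}$. Since (i) and (ii) do not mention the metric, these
conclusions hold for all metrics at once.

Multiplication by a character of $G$ shifts $j$ and all the intervals by the
same integer. By uniqueness, $\tau_F^x$ is therefore additive and commutes
with characters and with $y$. It extends by $y$-adic continuity to an
$R(G)[[y]]$-linear map.

The sum of the $\tau_F^x$ is injective because it is triangular and $E_F$ is
not a zero divisor. To see that it is surjective, list the components in
order of nondecreasing $\phi$. If $F$ is the first one on which a class $a$
is nonzero, then $a|_F=E_Fb$ for some $b$ by Corollary~\ref{cor:morse}(b).
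Replace $a$ by $a-\tau_F^x(b)$ and continue.

For (\ref{eq:additive}) take $x=0$ and the complements $C_F(0)$. We have
$$\lambda_y(T^*M)|_F=\Upsilon_F^+\Upsilon_F^-\lambda_y(T^*F),$$
and $\Upsilon_F^--\Lambda_F^-$ has degrees in $(0,\eta_F^-]$. So both sides
of the first identity have $Q_F=\Upsilon_F^+\lambda_y(T^*F)$ for all $F$, and
they are equal.

For the second identity let $b$ have degree $j$. The term of $F'$ in
(\ref{eq:AS}) is the index of $f_{F'}\Upsilon_{F'}^+/\Lambda_{F'}^+$, where
$f_F=b$ and the other $f_{F'}$ have type $j$. The decreasing expansion of
$\Upsilon_{F'}^+/\Lambda_{F'}^+$ has degrees $\leq0$. Its increasing
expansion is $(-y)^{d_{F'}}$ plus terms of positive degree. Thus
$\ind\,\tau_F(b)$ has degrees $\leq j$, and it differs from
$(-y)^{d_F}\ind_F(b)$ only in degrees $>j$. The two are therefore equal.
\end{proof}

The same construction applies to $-\phi$, with $\Lambda^+_F$ as the divisor.
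It gives maps $\check\tau_F^x$ such that, for $c$ of degree $j$, the class
$\check\tau_F^x(c)$ restricts to $\Upsilon_F^-\Lambda_F^+c$ on $F$. On
$F'\neq F$ it restricts to $\Upsilon_{F'}^-h$, where $h$ has degrees in
$$(\sigma-\eta_{F'}^+,\sigma],\qquad\sigma=j+x(\phi(F)-\phi(F')).$$
Note that $h/\Lambda_{F'}^+$ has type $\sigma$. On $M$, and likewise on each
$F$, define
$$\langle a,a'\rangle=\ind\big(aa'/\lambda_y(T^*M)\big).$$
At $y=0$ this is the usual index pairing.

\begin{prop}\label{prop:dual}
For all $x$ we have
$\langle\tau_F^x(b),\check\tau_{F'}^x(c)\rangle=0$ if $F\neq F'$, and
$\langle\tau_F^x(b),\check\tau_{F}^x(c)\rangle=\langle b,c\rangle$.
\end{prop}

\begin{proof}
Take $b$ and $c$ homogeneous, and put
$\sigma=\deg b+\deg c+x(\phi(F')-\phi(F))$. The term of a component $F''$ in
(\ref{eq:AS}) is the index of
$$\frac{\tau_F^x(b)|_{F''}}{\Upsilon_{F''}^+\Lambda_{F''}^-}\cdot
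\frac{\check\tau_{F'}^x(c)|_{F''}}{\Upsilon_{F''}^-\Lambda_{F''}^+}\cdot
\frac1{\lambda_y(T^*F'')}.$$
If $F=F'=F''$ this term is $\langle b,c\rangle$. Every other term has type
$\sigma$. The sum of these other terms is thus an element of $R(G)[[y]]$
whose degrees are both $>\sigma$ and $\leq\sigma$, so it is zero.
\end{proof}

\section{The path model.}\label{sec:paths}

The restriction of $\tau_F^x(b)$ to $F'\neq F$ is zero unless $F'>F$. Hence
$\tau_F^x$ depends on $x$ only through the integers
$\lfloor x(\phi(F')-\phi(F))\rfloor$ for $F'>F$. It is a right continuous
step function of $x$, and its jumps lie in the discrete set
$$X=\{x\ :\ x(\phi(F')-\phi(F))\in\ZZ\text{ for some }F<F'\}.$$
Let $\tau_F^{x-}$ be its left limit.

\begin{lemma}\label{lem:wall}
There are unique $R(G)[[y]]$-linear maps $m_x(F,F')$ such that
\begin{equation}\label{eq:wall}
\tau_F^{x-}(b)=\tau_F^x(b)+\sum_{F'>F}\tau_{F'}^x\big(m_x(F,F')b\big).
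\end{equation}
The map $m_x(F,F')$ is homogeneous of degree $x(\phi(F')-\phi(F))$. In
particular it is zero unless this number is an integer.
\end{lemma}

\begin{proof}
Uniqueness and linearity follow from Theorem~\ref{thm:thom}. Let $b$ have
degree $j$, and put $\sigma(F')=j+x(\phi(F')-\phi(F))$. Let $A$ be the group
of classes $a$ such that $a|_{F'}=0$ unless $F'>F$, and such that
$a|_{F'}/\Upsilon_{F'}^+$ has degrees in the \emph{closed} interval
$[\sigma(F'),\sigma(F')+\eta_{F'}^-]$ for every $F'$. The difference
$\tau_F^{x-}(b)-\tau_F^x(b)$ belongs to $A$.

Given a nonzero $a\in A$, let $F'$ be the first component, in order of
nondecreasing $\phi$, on which it is nonzero. Then $a|_{F'}=E_{F'}c$ for some
$c$, and $\Lambda_{F'}^-c$ has degrees in the closed interval above. Since
the extreme terms of $\Lambda_{F'}^-$ are units, $c$ is homogeneous of degree
$\sigma(F')$. Now
$$\sigma(F')+x(\phi(F'')-\phi(F'))=\sigma(F'')$$
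for every $F''$, so $\tau_{F'}^x(c)$ also belongs to $A$. Subtracting it from
$a$ and repeating, we obtain (\ref{eq:wall}) with homogeneous coefficients.
\end{proof}

Apply (\ref{eq:wall}) successively at the points of $X\cap(0,k]$. This gives
\begin{equation}\label{eq:iterate}
\tau_F(b)=\sum_{\pi,\ F_0=F}\tau^k_{F_r}(m_\pi b),
\end{equation}
summed over the paths of length $k$.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Multiplication by $L$ lowers degrees on $F'$ by $\phi(F')$, and
$$j+x(\phi(F')-\phi(F))-\phi(F')=\big(j-\phi(F)\big)+(x-1)(\phi(F')-\phi(F)).$$
So the uniqueness in Theorem~\ref{thm:thom} gives
\begin{equation}\label{eq:shift}
L\,\tau_F^x(b)=\tau_F^{x-1}(Lb).
\end{equation}
Multiplying (\ref{eq:wall}) at $x+1$ by $L$ shows that $Lm_{x+1}=m_xL$.
Multiplying (\ref{eq:iterate}) by $L^k$ gives (\ref{eq:chevalley}). Now put
$b=\lambda_y(T^*F)$ in (\ref{eq:chevalley}), sum over $F$ and take the index.
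By (\ref{eq:additive}) the result is (\ref{eq:character}). The degree of the
summand of $\pi$ is
$$\sum_{i=1}^r x_i\big(\phi(F_i)-\phi(F_{i-1})\big)-k\phi(F_r)
=-\int_0^k\phi(\pi(u))\,du.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:restriction}]
Restrict (\ref{eq:iterate}) to $q$, divide by $E_q$, and expand in increasing
degrees. A path ending at $q$ contributes $m_\pi$. A path ending at
$p_r\neq q$ contributes only if $p_r<q$. In that case, since $m_\pi$ has
nonnegative degree, it contributes only in degrees $>k(\phi(q)-\phi(p_r))$.
Letting $k\to\infty$ we find
\begin{equation}\label{eq:series}
\tau_p|_q/E_q=\sum m_\pi,
\end{equation}
summed over all paths from $p$ to $q$, with no bound on the times.

A sequence of times can be written uniquely as
$x_i=x_i'+\ell_1+\dots+\ell_i$, with integers $\ell_i\geq0$ and
$0<x_i'-x_{i-1}'\leq1$. By periodicity,
$m_{x+1}(p',p'')=e^{\mu(p')-\mu(p'')}m_x(p',p'')$. So passing from the $x_i'$
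to the $x_i$ multiplies $m_\pi$ by
$\prod_i e^{\ell_i(\mu(p_{i-1})-\mu(q))}$. It remains to sum the geometric
series.
\end{proof}

\section{The weights for GKM spaces.}\label{sec:GKM}

Let $M$ be a GKM space, so that $M^G$ is finite and the weights at each fixed
point are pairwise linearly independent. Suppose an edge labeled $\alpha$
joins $q'$ to $q$. Then $a|_q\equiv a|_{q'}$ modulo $1-e^\alpha$ for every
class $a$. Also, the tangent weights at $q$ and $q'$ agree modulo $\alpha$,
and so do $\mu(q)$ and $\mu(q')$. Throughout this section $\phi$ is
transverse.

\begin{lemma}\label{lem:poly}
The quotient $g_q=\tau_p^x|_q/\Upsilon_q^+$ is a polynomial in $y$.
\end{lemma}

\begin{proof}
We use induction on $\phi(q)$, and may assume $q\neq p$. Let an edge labeled
$\alpha$ descend from $q$ to $q'$. Modulo $1-e^\alpha$ we have
$g_q\equiv g_{q'}\Upsilon_{q'}^+/\Upsilon_q^+$, and the right side is a
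polynomial in $y$ by transversality. So the coefficients of high powers of
$y$ in $g_q$ are divisible by each of the pairwise coprime binomial factors
of $\Lambda_q^-$, and hence by $\Lambda_q^-$. They vanish by (ii) and
Lemma~\ref{lem:division}.
\end{proof}

For $f\in R(G)[y]$ let $\Newt(f)\subset\mathfrak g^*$ be the convex hull of
the weights occurring in $f$. Thus $Z_q=\Newt(E_q)$ is the sum of the
segments $[0,-w]$, as $w$ runs over the tangent weights at $q$.

\begin{lemma}\label{lem:newton}
The Newton polytopes of $\tau_p^x|_q$ and $\tau_p^{x-}|_q$ are contained in
$$P_q=x(\mu(p)-\mu(q))+Z_q.$$
\end{lemma}

\begin{proof}
By passing to one-sided limits we may assume $x\notin X$. We use induction on
$\phi(q)$, and may assume that $q>p$ and that $f=\tau_p^x|_q$ is nonzero.

Let $w$ be a tangent weight at $q$. Let $B_w$ be the corresponding factor of
$E_q$, which is $1-e^{-w}$ or $1+ye^{-w}$. We claim that the part of $f$
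supported on a line parallel to $w$ is divisible by $B_w$ whenever that line
misses $P_q$. If $w$ is positive, this holds because $B_w$ divides $f$. If
$w$ is negative, let $q'$ be the lower end of its edge. Then
$f\equiv\tau_p^x|_{q'}$ modulo $B_w$. By induction the right side is
supported in $P_{q'}+\RR w=P_q+\RR w$, and the claim follows.

Let $h_f$ and $h_P$ be the support functions of $\Newt(f)$ and $P_q$, and
consider the piecewise linear function
$$u=\max(h_f-h_P,0)$$
on $\mathfrak g$. We show that $u$ is convex. By continuity it suffices to do
so along lines that cross the hyperplanes $w^\perp$ transversally and one at
a time. At a point where $u=0$ the function has a minimum, so it is convex
nearby. Away from the hyperplanes $h_P$ is locally linear, and again there is
nothing to prove. Suppose then that $\xi'\in w^\perp$ and $u(\xi')>0$. The
terms of $f$ which maximize $\xi'$ lie on lines parallel to $w$ that miss
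$P_q$. So their sum is a nonzero multiple of $B_w$, and the face of
$\Newt(f)$ defined by $\xi'$ contains a translate of $[0,-w]$. The slope of
$h_f$ therefore jumps at $\xi'$ by at least as much as that of $h_P$. This
proves convexity.

Let $\xi$ generate $T$. Since $x\notin X$, condition (ii) gives the strict
inequalities $h_f(\pm\xi)<h_P(\pm\xi)$. So $u$ vanishes on conical
neighborhoods of $\xi$ and $-\xi$. Being convex and positively homogeneous,
$u$ is subadditive. For any $\xi'$ and large $N$ we get
$$u(\xi')\leq u(\xi'+N\xi)+u(-N\xi)=0.$$
Hence $h_f\leq h_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GKM}]
Repeat the proof of Lemma~\ref{lem:wall} with $F=p$ and $b=1$. Add to the
definition of $A$ the conditions that $a|_q/\Upsilon_q^+$ be a polynomial in
$y$ and that $\Newt(a|_q)\subset P_q$, for all $q$. By the two lemmas,
$\tau_p^{x-}-\tau_p^x$ still lies in $A$. At the first nonzero restriction
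$a|_q=E_qc$, the element $c$ is a polynomial in $y$, and
$\Newt(c)+Z_q\subset P_q$. So $c$ is a $\ZZ[y]$-multiple of
$e^{x(\mu(p)-\mu(q))}$. The two lemmas then show that $c\,\tau_q^x\in A$, and
the induction continues. The formula for the index follows from
(\ref{eq:character}) by summation by parts.
\end{proof}

\section{Examples: flag manifolds, toric surfaces and $(\CC\PP^1)^3$.}
\label{sec:examples}

In this section $y=0$.

Let $M$ first be the full flag manifold of a compact semisimple group with
maximal torus $G$. Take $L$ ample, and use the invariant K\"ahler metric. The
closures $X_q$ of the stable manifolds are the Schubert varieties, and the
Morse order is the Bruhat order.

We claim that $\check\tau_q^0=[\mathcal O_{X_q}]$. The restrictions clearly
agree at $q$ and outside $X_q$. For $p<q$, the fraction
$[\mathcal O_{X_q}]|_p/\Lambda_p^+$ is the character of the coordinate ring
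of the slice $X_q\cap U_p$, which has degrees $\leq0$. This slice has
positive dimension and rational singularities \cite{BK}, so its Hilbert
series has negative degree \cite{Wa}. Together these facts say that the
fraction has type $0$, which proves the claim.

By Proposition~\ref{prop:dual} and (\ref{eq:chevalley}), the coefficient of
$[\mathcal O_{X_p}]$ in $L\cdot[\mathcal O_{X_q}]$ is
\begin{equation}\label{eq:flag}
e^{\mu(q)}\sum m_\pi,
\end{equation}
summed over the paths of length one from $p$ to $q$. These sums determine the
weights, by induction on the interval $[p,q]$. Indeed, the paths with several
jumps involve only shorter intervals, while the terms $m_x(p,q)$ for
$0<x\leq1$ have distinct degrees.

Write $p<_xq$ if there is a saturated chain from $p$ to $q$ such that $x$
times the degree of $L$ on each of its edges is an integer. The formula of
Pittie and Ram \cite{PR} says that the same coefficient is given by
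(\ref{eq:flag}) with
$$m_x(p,q)=\begin{cases}e^{x(\mu(p)-\mu(q))}&\text{if }p<_xq,\\
0&\text{otherwise.}\end{cases}$$
These are therefore our weights. The paths of nonzero weight which end at the
maximum of $\phi$ are the Lakshmibai--Seshadri paths, run backwards. So
(\ref{eq:character}) becomes Littelmann's character formula, and
(\ref{eq:series}) has no cancellation.

Next let $M$ be a toric surface with at least five fixed points. Some
ascending edge $p\to q$, with weight $\alpha$ at $p$, joins two points of
Morse index two. Then $\Lambda_q^-=1-e^\alpha$, and $\Lambda_p^-=1-e^\beta$
with $\beta$ independent of $\alpha$. The restriction $\tau_p|_q$ is
congruent to $1-e^\beta$ modulo $1-e^\alpha$ and has degrees in
$(0,\deg\alpha]$. Hence
$$\frac{\tau_p|_q}{\Lambda_q^-}=\frac{e^\alpha-e^{\gamma}}{1-e^\alpha}$$
for some $\gamma\in\beta+\ZZ\alpha$. For the toric K\"ahler metric no fixed
point lies between $p$ and $q$, so by (\ref{eq:series}) this series is
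$\sum_{x>0}m_x(p,q)$. Thus weights of both signs occur even on projective
manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:nothom}]
Normalize $\phi$ so that its lowest critical values are $0,2,3,4$. Let $p$
and $q$ be the fixed points at levels $2$ and $3$. Both have weights
$(-1,1,1)$. Choose $2<c<3<c'<4$. The circle acts freely on these two levels,
and we denote the quotients by $Y$ and $Y'$.

For the product K\"ahler metric, the unstable manifold of $p$ meets $Y$ in a
two-sphere $A$, and the stable manifold of $q$ meets $Y$ in a point $z$. The
gradient flow identifies $Y'$ with the complex blow-up of $Y$ at $z$. Choose
a diffeomorphism $h$ of $Y$, isotopic to the identity, such that $h(A)$
contains $z$ and coincides with $\RR^2\subset\CC^2$ in a holomorphic chart
centered at $z$.

Lift the isotopy equivariantly to $\phi^{-1}(c)$, and use it to alter the
gradient field in a thin collar below this level. We obtain an invariant
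vector field $V$, with $d\phi(V)>0$ on the collar, for which the unstable
manifold $U$ of $p$ meets $Y$ in $h(A)$. This field is again the gradient of
$\phi$ for an invariant metric. On the collar one keeps the old metric on
$\ker d\phi$, makes $V$ orthogonal to $\ker d\phi$, and sets
$|V|^2=d\phi(V)$.

The closure $\overline U$ now meets $Y'$ in the closure $\Sigma$ of the
preimage of $h(A)-\{z\}$. This is the real blow-up of a sphere at a point, so
$\Sigma\cong\RR\PP^2$. Suppose an element of $K_T(M,M-\overline U)$ restricts
to a Thom class along $U$. Its restriction to the level $c'$ is an element of
$K(Y',Y'-\Sigma)$ which is a Bott generator on a normal disc at a general
point of $\Sigma$. The degree two part of its Chern character is then
nonzero. This is impossible, since $Y'$ is oriented and
$$H^2(Y',Y'-\Sigma;\QQ)\cong H_2(\Sigma;\QQ)=0.\qedhere$$
\end{proof}

\end{document}
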